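\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\huge\textbf{\itshape Uneven Sections of\\[2pt] Nested Convex Bodies}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Let $K\subset L$ be convex bodies in $\RR^d$ and $0<\alpha<\frac12$. Is there always a half-space that contains the fraction $\alpha$ of $L$ and at most the fraction $\alpha$ of $K$? Chevallier, Fruchard and V\^{\i}lcu conjectured that there is. Fruchard and Magazinov proved this for $d=2$ and left higher dimensions open.

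We disprove the conjecture in every dimension $d\geq4$, and we locate the ratio at which it begins to fail up to a constant in the exponent: it holds for $\alpha\leq8^{-d^2}$, and for large $d$ it fails for every $\alpha\geq2^{-d^2/5}$. The case $d=3$ remains open. The planar theorem was used to divide a pizza fairly by successive straight cuts. We show that this application survives in high dimensions, even for arbitrary continuous measures: if $n$ is even and $d>n$, any two of them on $\RR^d$ can be divided fairly into $n$ parts by successive hyperplane cuts.
\end{abstract}

\section{Introduction}

A convex pizza with one convex topping can be shared fairly among any even number of guests by straight cuts, each of which divides a single piece in two. Fruchard and Magazinov \cite{fm} derive this from a comparison between the uneven sections of the dough and those of the topping.

\begin{theorem}[Fruchard and Magazinov]
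\label{thm:planar}
Let $K\subset L$ be convex bodies in $\RR^2$ and $0<\alpha<\frac12$. Then there is a half-plane $H$ with
$$|L\cap H|=\alpha|L|\quad\text{and}\quad|K\cap H|\leq\alpha|K|.$$
\end{theorem}

This is the planar case of the main conjecture of Chevallier, Fruchard and V\^{\i}lcu \cite{cfv}. Whether it extends to $\RR^d$ is the question left open in \cite{fm}. It is a plausible statement: $L$ arises from $K$ by adding mass on the outside, so one expects $L$ to be more spread out than $K$ in at least one direction.

Fruchard and Magazinov remark that for each $d$ the conjecture holds when $\alpha$ is smaller than some $\alpha_0(d)>0$. They indicate a proof by economic cap coverings \cite{bl}, but give no value for $\alpha_0(d)$. We know of no other result on the conjecture for $d\geq3$.

Rademacher \cite{r} studies other measures of spread. He shows that passing to a smaller convex body can increase the determinant of the covariance matrix if $d\geq3$, and the expected volume of a random simplex if $d\geq4$. His method is to remove a small cap at a boundary point that lies close to the centroid. We use this idea too. However, one such point can never refute the conjecture, because all directions have to be controlled at once.

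Soberón \cite{s} and Karasev, Hubard and Aronov \cite{kha} show that $d$ continuous measures on $\RR^d$ can be divided fairly into any number of convex parts. If the parts must come from successive hyperplane cuts, then already two measures on concentric balls rule out every odd number of parts. Blagojević and Soberón \cite{bs} and Roldán-Pensado and Soberón \cite{rs} ask whether parity is the only obstacle, and pose the problem for $d$ measures on $\RR^d$.

In this article we show that the conjecture is false for all $d\geq4$. We look for a convex body that carries a measure on its \emph{boundary} which is, at the level $\alpha$ and in every direction, less spread out than the body itself. Removing small caps in proportion to that measure gives a counterexample. The centroids of the facets of a simplex provide such a measure for $\frac1{d+1}<\alpha<\frac14$. In high dimensions a cube and a randomly truncated ball cover all ratios from $2^{-d^2/5}$ up to $\frac12$, while no counterexample exists for $\alpha\leq 8^{-d^2}$. Hence the first dimension in which the conjecture fails for a given $\alpha$ has order $\sqrt{\log(1/\alpha)}$. We also show that for two measures parity is the only obstacle to fair successive cuts once the dimension exceeds the number of parts.

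Section \ref{sec:definitions} fixes notation, and section \ref{sec:sigma} introduces the boundary measures. The simplex is treated in section \ref{sec:examples}. The main result (theorem \ref{thm:main}) is stated in section \ref{sec:main}. We collect the estimates it needs in section \ref{sec:tools} and prove it in section \ref{sec:proof}. Section \ref{sec:cuts} deals with successive cuts, and section \ref{sec:three} with what is left open.

\section{Definitions}
\label{sec:definitions}

Throughout, $d\geq2$. A \emph{convex body} is a compact convex set $K\subset\RR^d$ with non-empty interior. We write $|K|$ for its volume and $\mu_K$ for the uniform probability measure on it. Half-spaces are closed. A half-space $H$ is an \emph{$\alpha$-cap} of $K$ if $\mu_K(H)=\alpha$.

A pair of convex bodies $K\subset L$ is \emph{$\alpha$-reversed} if $\mu_K(H)>\alpha$ for every $\alpha$-cap $H$ of $L$. The conjecture says that the answer to the following question is ``never''.

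\begin{question}
For which $d$ and which $\alpha\in(0,\frac12)$ is there an $\alpha$-reversed pair in $\RR^d$?
\end{question}

The name refers to floating bodies. Let $K_\alpha$ be what remains of $K$ when the interiors of all its $\alpha$-caps are removed. If $K\subset L$ is $\alpha$-reversed, then in each direction the $\alpha$-cap of $K$ starts strictly further out than that of $L$. So $L_\alpha$ lies in the interior of $K_\alpha$.

We use some standard facts on log-concave densities, see \cite{lv}. Linear images of $\mu_K$ and sums of independent variables with log-concave densities have log-concave densities. If a real random variable $Z$ has a log-concave density, then $t\mapsto\PP(Z\geq t)$ is log-concave, and \emph{Grünbaum's inequality} \cite{g} holds:
$$\PP(Z\geq\EE Z)\geq 1/e.$$
In particular $\mu_K(H)\geq1/e$ for every half-space $H$ containing the centroid of $K$.

\section{Auxiliary measures $\sigma$}
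\label{sec:sigma}

We call a Borel probability measure $\sigma$ on the boundary of a convex body $A$ \emph{$\alpha$-central} if
$$\sigma(H)<\alpha\quad\text{for every $\alpha$-cap $H$ of $A$.}$$
The following proposition is a version of Rademacher's perturbation \cite{r} with many points in place of one.

\begin{prop}
\label{prop:reduction}
If some convex body $A\subset\RR^d$ has an $\alpha$-central measure $\sigma$, then there is an $\alpha$-reversed pair in $\RR^d$.
\end{prop}

\begin{proof}
Choose strictly convex bodies $L_k$ converging to $A$ in the Hausdorff metric, and finitely supported probability measures on $\partial L_k$ converging weakly to $\sigma$. Fix $k$, and let the $k$-th measure have distinct atoms $q_i$ with weights $w_i>0$.

A supporting hyperplane of $L_k$ at $q_i$ meets $L_k$ only in $q_i$. Parallel to it, cut off a relatively open cap of $\mu_{L_k}$-measure $\varepsilon_kw_i$. For small $\varepsilon_k>0$ these caps are pairwise disjoint, and the $i$-th one lies within distance $1/k$ of $q_i$. Let $K_k$ be the remaining convex body and $\sigma_k$ the uniform probability measure on $L_k\setminus K_k$. Then $\sigma_k\to\sigma$ weakly and
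$$\mu_{L_k}=(1-\varepsilon_k)\mu_{K_k}+\varepsilon_k\sigma_k.$$

Suppose that no pair $K_k\subset L_k$ is $\alpha$-reversed. Then each $L_k$ has an $\alpha$-cap $H_k$ with $\mu_{K_k}(H_k)\leq\alpha$, and hence with $\sigma_k(H_k)\geq\alpha$. Along a subsequence the $H_k$ converge to an $\alpha$-cap $H=\{x:\sprod xu\geq a\}$ of $A$. For $\delta>0$ the closed set $H^\delta=\{x:\sprod xu\geq a-\delta\}$ eventually contains $H_k\cap L_k$, so $\sigma(H^\delta)\geq\limsup\sigma_k(H^\delta)\geq\alpha$. Letting $\delta\to0$ gives $\sigma(H)\geq\alpha$, a contradiction.
\end{proof}

\section{Reversed Pairs From a Simplex}
\label{sec:examples}

Our first central measure rests on a one-dimensional inequality. Let $E,E_0,E_1,\ldots$ denote independent exponential variables with mean $1$.

\begin{lemma}
\label{lem:gamma}
Let $Z$ be independent of $E_0,E_1$ and have a log-concave density. If $Z$ is unbounded above and $\EE Z\geq1$, then $\PP(Z\geq E_0+E_1)\geq\frac14$.
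\end{lemma}

\begin{proof}
Replacing $Z$ by $Z+\varepsilon$ and letting $\varepsilon\to0$, we may assume $\EE Z>1$. The density of $E_0+E_1$ is $h(t)=te^{-t}$ for $t\geq0$ and $h(t)=0$ for $t<0$. With $S(t)=\PP(Z\geq t)$ we have to show $\int Sh\geq\frac14$.

The function $g=-\log S$ is finite, convex and non-decreasing, and it tends to $0$ at $-\infty$. Grünbaum's inequality gives $g(\EE Z)\leq1$. Such a function cannot be equal to $1$ on an interval, so $g(1)<1$.

For $0<\lambda<1/e$ let $t_1<1<t_2$ be the solutions of $h(t)=\lambda$. Let $\ell_\lambda$ be the affine function agreeing with $g$ at $t_1$ and $t_2$. Then $g\leq\ell_\lambda$ on $[t_1,t_2]$ and $g\geq\ell_\lambda$ elsewhere. The value $\ell_\lambda(1)$ is continuous in $\lambda$ and tends to $g(1)<1$ as $\lambda\to1/e$. So one of two cases occurs.

\emph{Case 1: $\ell_\lambda(1)<1$ for all $\lambda$.} Since $g(t_1)\geq0$, the slope of $\ell_\lambda$ lies between $0$ and $1/(1-t_1)$. As $\lambda\to0$ we have $t_1\to0$ and $t_2\to\infty$. A limit $\kappa\in[0,1]$ of the slopes therefore satisfies $g(t)\leq1+\kappa(t-1)$ for all $t>0$. Hence
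\begin{equation}
\label{eq:kappa}
\int Sh\geq\int_0^\infty e^{-1-\kappa(t-1)}te^{-t}\,dt=\frac{e^{\kappa-1}}{(1+\kappa)^2}\geq\frac14,
\end{equation}
because the last fraction is decreasing in $\kappa\in[0,1]$.

\emph{Case 2: $\ell_\lambda(1)=1$ for some $\lambda$.} Then $\ell_\lambda(t)=1+\kappa(t-1)$, and $\kappa>0$ since $g(t_1)<1$. Put $q=1/\kappa$ and $Z_*=1-q+qE$. This variable has mean $1$, and $S_*(t):=\PP(Z_*\geq t)=\min\{1,e^{-\ell_\lambda(t)}\}$. Both $S-S_*$ and $h-\lambda$ are non-negative on $[t_1,t_2]$ and non-positive elsewhere. Thus
$$\int(S-S_*)h\geq\lambda\int(S-S_*)=\lambda(\EE Z-1)\geq0,$$
and it suffices to bound $\int S_*h$. If $q\geq1$, this is the integral computed in \eqref{eq:kappa}. If $q<1$, then $Z_*>0$ and
$$1-\int S_*h=\EE\big[(1+Z_*)e^{-Z_*}\big]=e^{q-1}\,\frac{2+2q-q^2}{(1+q)^2}.$$
The right-hand side has logarithmic derivative $\frac{q^2(1-q)}{(1+q)(2+2q-q^2)}\geq0$ on $(0,1]$ and equals $\frac34$ at $q=1$. So again $\int S_*h\geq\frac14$.
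\end{proof}

\begin{prop}
\label{prop:simplex}
Let $\Delta\subset\RR^d$ be a simplex and $p_0,\ldots,p_d$ the centroids of its facets. Every half-space $H$ containing two of the $p_i$ has $\mu_\Delta(H)\geq\frac14$.
\end{prop}

\begin{proof}
Let $H=\{f\geq0\}$ with $f$ affine, and let $f_i$ be the value of $f$ at the vertex opposite to $p_i$. The barycentric coordinates of a uniform point of $\Delta$ are distributed like $(E_0,\ldots,E_d)/\sum_iE_i$. So $\mu_\Delta(H)=\PP(Y\geq0)$, where $Y=\sum_if_iE_i$.

Suppose $p_0,p_1\in H$ and put $T=f_2+\cdots+f_d$. Then $f_0\geq-T$ and $f_1\geq-T$. If $T\leq0$, we get $\EE Y\geq-T\geq0$, and Grünbaum's inequality yields $\PP(Y\geq0)\geq1/e$. If $T>0$, then
$$Y\geq T(Z-E_0-E_1),\qquad Z=\frac1T\sum_{i\geq2}f_iE_i.$$
The variable $Z$ has mean $1$ and a log-concave density. It is unbounded above because one of its coefficients is positive. Now lemma \ref{lem:gamma} applies.
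\end{proof}

\begin{example}
\label{ex:simplex}
Let $d\geq4$ and $\frac1{d+1}<\alpha<\frac14$, and let $\sigma$ be uniform on $p_0,\ldots,p_d$. An $\alpha$-cap of $\Delta$ contains at most one $p_i$, so its $\sigma$-measure is at most $\frac1{d+1}<\alpha$. Thus $\sigma$ is $\alpha$-central, and by proposition \ref{prop:reduction} there is an $\alpha$-reversed pair in $\RR^d$.
\end{example}

\section{The Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
There is an absolute constant $d_0$ such that the following hold for all $d\geq2$ and $0<\alpha<\frac12$.
\begin{enumerate}
\item If $\frac1{d+1}<\alpha<\frac14$, there is an $\alpha$-reversed pair in $\RR^d$. In particular the conjecture of Chevallier, Fruchard and V\^{\i}lcu is false in every dimension $d\geq4$.
\item If $d\geq d_0$ and $\alpha\geq2^{-d^2/5}$, there is an $\alpha$-reversed pair in $\RR^d$.
\item If $\alpha\leq(d\,4^d)^{-d}$, and so in particular if $\alpha\leq8^{-d^2}$, there is no $\alpha$-reversed pair in $\RR^d$.
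\end{enumerate}
\end{theorem}

Part 1 is example \ref{ex:simplex}. Let $d(\alpha)$ be the least dimension $d\geq2$ in which an $\alpha$-reversed pair exists. Parts 2 and 3 determine $d(\alpha)$ up to a constant factor, uniformly in $\alpha$.

\begin{corollary}
For all $0<\alpha<\frac12$,
$$\sqrt{\tfrac13\log_2\tfrac1\alpha}\;<\;d(\alpha)\;\leq\;\max\Big\{d_0,\Big\lceil\sqrt{5\log_2\tfrac1\alpha}\,\Big\rceil\Big\}.$$
\end{corollary}

\section{The Probabilistic Tools}
\label{sec:tools}

We need Chernoff's bound in the following form. If $X_1,\ldots,X_N$ are independent with values in $[0,b]$ and $x\geq2e\sum_i\EE X_i$, then
\begin{equation}
\label{eq:chernoff}
\PP\Big(\sum_iX_i\geq x\Big)\leq2^{-x/b}.
\end{equation}

The next lemma describes an even log-concave density near the origin. The upper bound goes back to Hensley \cite{h}.

\begin{lemma}
\label{lem:density}
Let $\zeta$ have an even log-concave density $f$ and variance $\tau^2$. Then $f\leq\frac1{\sqrt2\,\tau}$ everywhere, and $f\geq\frac1{10\tau}$ on $[-\frac\tau4,\frac\tau4]$.
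\end{lemma}

\begin{proof}
The function $f$ is non-increasing on $[0,\infty)$. By log-concavity it lies first above and then below the probability density $f(0)e^{-2f(0)|x|}$ on this half-line. So $\tau^2$ is at most the variance $1/(2f(0)^2)$ of that density, which is the upper bound.

It follows that $\PP(|\zeta|\leq\frac\tau4)\leq\frac1{2\sqrt2}$. Chebyshev's inequality gives $\PP(|\zeta|<2\tau)\geq\frac34$. Hence $\frac74\tau f(\frac\tau4)\geq\PP(\frac\tau4<\zeta<2\tau)\geq0.19$, which gives the lower bound.
\end{proof}

Let $D$ be the unit ball of $\RR^d$ and $U$ a uniform point of the unit sphere $S^{d-1}$. Put
$$v(t)=\mu_D(\{x:x_1\geq t\}),\qquad s(t)=\PP(U_1\geq t).$$

\begin{lemma}
\label{lem:caps}
Let $d\geq3$. The function $v$ is $d$-Lipschitz. For $0\leq t\leq t'<1$ we have
$$v(t)\leq(1-t^2)^{d/2},\qquad v(t)\leq s(t)\leq\frac{2v(t)}{1-t^2},\qquad s(t')\leq\Big(\frac{1-t'^2}{1-t^2}\Big)^{\frac{d-1}2}s(t).$$
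\end{lemma}

\begin{proof}
The cap $D\cap\{x_1\geq t\}$ lies in a ball of radius $\sqrt{1-t^2}$, which gives the first inequality. A uniform point of $D$ is $U$ times an independent factor in $[0,1]$, so $v(t)\leq s(t)$.

The first coordinate has density $c(1-x^2)^{(d-3)/2}$ on the sphere and $c'(1-x^2)^{(d-1)/2}$ on the ball. Comparing total masses gives $c\leq c'$. Also $c'\leq d$, since $D$ contains the bipyramid over its equatorial section. Hence $v$ is $d$-Lipschitz.

Let $\rho(y)=\frac12y^{(d-3)/2}(1-y)^{-1/2}$ and $w=1-t^2$. The substitution $y=1-x^2$ gives
$$s(t)=c\int_0^w\rho(y)\,dy,\qquad v(t)=c'\int_0^wy\rho(y)\,dy.$$
As $\rho$ is increasing, $\int_0^wy\rho\geq\frac w2\int_0^w\rho$, and so $s(t)\leq2v(t)/w$. The last inequality follows from $\rho(qy)\leq q^{(d-3)/2}\rho(y)$ with $q=(1-t'^2)/w\leq1$.
\end{proof}

\section{Proof of Main Result}
\label{sec:proof}

For part 2 it suffices, by proposition \ref{prop:reduction}, to find $\alpha$-central measures. We use a cube for $\alpha\geq\frac1{4000}$ and a truncated ball for smaller $\alpha$. After that we prove part 3.

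\paragraph{A central measure on the cube.}

Let $\lambda=10^{-5}$ and $A=[-1,1]^d$. Choose independently a uniform point $X\in A$, a uniform index $I\in\{1,\ldots,d\}$ and a uniform sign $\xi$. Define $Y\in\partial A$ by $Y_I=\xi$ and $Y_j=\lambda X_j$ for $j\neq I$. Let $\sigma$ be the distribution of $Y$.

\begin{lemma}
\label{lem:cube}
If $d\geq512/\lambda^2$, then $\sigma$ is $\alpha$-central for all $\alpha\in[\frac1{4000},\frac12)$.
\end{lemma}

\begin{proof}
Let $H=\{x:\sprod xu\geq a\}$ be an $\alpha$-cap of $A$ with $|u|=1$. Then $a>0$.

\emph{Case 1: $a>\frac1{480}$.} We have $\EE\sprod Yu^2\leq\frac1d+\frac{\lambda^2}3\leq\lambda^2$. By Chebyshev's inequality $\sigma(H)\leq480^2\lambda^2<\frac1{4000}$.

\emph{Case 2: $a\leq\frac1{480}$.} The variable $\sprod Xu$ has variance $\frac13$, so lemma \ref{lem:density} gives
$$1-2\alpha=\PP(|\sprod Xu|<a)\leq\sqrt6\,a<3a.$$
Since $Y$ is symmetric, it is enough to show $\PP(|\sprod Yu|<a)\geq3a$.

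Call an index $i$ good if $|u_i|\leq\lambda/16$. At most $256/\lambda^2\leq d/2$ indices are not good. Condition on $\xi$ and on $I=i$ for a good $i$. Then $\sprod Yu=\xi u_i+\zeta$, where $\zeta=\lambda\sum_{j\neq i}u_jX_j$ has an even log-concave density. Its standard deviation $\lambda\sqrt{(1-u_i^2)/3}$ lies in $[\lambda/2,\lambda]$. By lemma \ref{lem:density} the density of $\zeta$ is at least $\frac1{10\lambda}$ on $[-\lambda/8,\lambda/8]$. With $a'=\min\{a,\lambda/16\}$ we obtain
$$\PP(|\sprod Yu|<a)\geq\frac12\cdot\frac{2a'}{10\lambda}=\min\Big\{\frac a{10\lambda},\frac1{160}\Big\}\geq3a.\qedhere$$
\end{proof}

\paragraph{A central measure on a truncated ball.}

We cut many random caps off the ball. Together they remove little volume, but the centers of the new facets lie well inside the original sphere.

\begin{lemma}
\label{lem:ball}
If $d$ is larger than an absolute constant and $2^{-d^2/5}\leq\alpha\leq\frac1{4000}$, then some convex body in $\RR^d$ has an $\alpha$-central measure.
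\end{lemma}

\begin{proof}
All estimates below hold once $d$ exceeds a constant that does not depend on $\alpha$.

\emph{Parameters.} Define $t>0$ by $v(t)=4\alpha$, and put
$$w=1-t^2,\qquad r=\sqrt{\frac{1+t^2}2},\qquad N=\Big\lceil\frac{d^4}\alpha\Big\rceil,\qquad\eta=\frac\alpha{2d}.$$
Then $t<r<1$. Lemma \ref{lem:caps} gives $w^{d/2}\geq\alpha$. As $d\to\infty$, the value $v(3/\sqrt d)$ tends to the probability that a standard normal variable exceeds $3$, which is larger than $\frac1{1000}$. So $t\geq3/\sqrt d$, and altogether
\begin{equation}
\label{eq:w}
2^{-2d/5}\leq w\leq1-9/d.
\end{equation}
We have $1-r^2=w/2$ and $1-(t/r)^2=w/(2-w)$. Lemma \ref{lem:caps} gives $s(t)\leq8\alpha/w$ and then
\begin{equation}
\label{eq:s}
v(r)\leq s(r)\leq\frac{8\alpha}{w\,2^{(d-1)/2}}\leq\frac\alpha{d^5},\qquad
s(t/r)\leq\frac{8\alpha}{w(2-w)^{(d-1)/2}}\leq\frac\alpha6.
\end{equation}
For the last step note that $w(2-w)^{(d-1)/2}$ is log-concave in $w$, so on the interval \eqref{eq:w} it is smallest at an endpoint. Its values at the two endpoints tend to $\infty$ and to $e^{9/2}>48$.

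\emph{The body and the measure.} Let $u_1,\ldots,u_N$ be independent uniform points of $S^{d-1}$. Put
$$A=\{x\in D:\sprod x{u_i}\leq r\text{ for all }i\},\qquad p_i=ru_i,\qquad\sigma=\frac1N\sum_i\delta_{p_i}.$$
The set $A$ contains $rD$, so it is a convex body, and every $p_i$ lies on $\partial A$.

\emph{One direction.} Fix $u\in S^{d-1}$ and let $C_u=\{x\in D:\sprod xu\geq t+2\eta\}$. Since $v$ is $d$-Lipschitz, $3\alpha\leq\mu_D(C_u)\leq4\alpha$. The variables
$$X_i=\mu_D(\{x\in C_u:\sprod x{u_i}>r\})$$
are independent and at most $v(r)\leq\alpha/d^5$. A fixed point of $D$ satisfies $\sprod x{u_i}>r$ with probability at most $s(r)$. Hence $\sum_i\EE X_i\leq4\alpha Ns(r)\leq8\alpha/d$. By \eqref{eq:chernoff} we have $\sum_iX_i<\alpha$, and therefore
\begin{equation}
\label{eq:volume}
\mu_D(A\cap C_u)>2\alpha,
\end{equation}
except with probability at most $2^{-d^5}$.

The expected number of $i$ with $\sprod{p_i}u\geq t$ is $Ns(t/r)\leq\alpha N/6$, and $6>2e$. By \eqref{eq:chernoff} again,
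\begin{equation}
\label{eq:count}
\sigma(\{x:\sprod xu\geq t\})<\alpha
\end{equation}
except with probability at most $2^{-\alpha N}\leq2^{-d^4}$.

\emph{All directions.} Take an $\eta$-net of $S^{d-1}$ with at most $(3/\eta)^d\leq2^{d^3}$ points. Since $2^{d^3}(2^{-d^5}+2^{-d^4})<1$, we can fix $u_1,\ldots,u_N$ such that \eqref{eq:volume} and \eqref{eq:count} hold for every $u$ in the net.

Let $H=\{x:\sprod x{u'}\geq a\}$ be an $\alpha$-cap of $A$ with $|u'|=1$, and choose $u$ in the net with $|u-u'|\leq\eta$. If $a\leq t+\eta$, then $H\supset C_u$, and so $\mu_A(H)\geq\mu_D(A\cap C_u)>2\alpha$, which is false. Hence $a>t+\eta$. Every $p_i\in H$ then satisfies $\sprod{p_i}u\geq t$, and \eqref{eq:count} gives $\sigma(H)<\alpha$.
\end{proof}

Lemmas \ref{lem:cube} and \ref{lem:ball} together with proposition \ref{prop:reduction} prove part 2.

\paragraph{Very small ratios.}

Fruchard and Magazinov \cite{fm} suggest covering the boundary of $K$ by caps. We replace the covering by an averaging argument with the regions $K\cap(2y-K)$ of Macbeath \cite{mac}, which loses only a factor $4^d$.

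Let $\varepsilon=4^{-d}/d$ and $\alpha\leq\varepsilon^d$, and let $K\subset L$ be convex bodies. We may assume that $K\neq L$, that $|K|=1$, and that the centroid of $K$ is the origin. Let $\sigma$ be the uniform probability measure on $L\setminus K$. Put $\beta=2^{-d}\alpha$, and let $W$ be the compact set of all points of $K$ that lie in a half-space of $\mu_K$-measure at most $\beta$.

\begin{lemma}
\label{lem:wet}
$|W|\leq4^{-d}$.
\end{lemma}

\begin{proof}
If $y\in(1-\varepsilon)K$, then $y+\varepsilon K$ is a subset of $K$ with centroid $y$. So every half-space containing $y$ has $\mu_K$-measure at least $\varepsilon^d/e>\beta$, and $y\notin W$. Hence $|W|\leq1-(1-\varepsilon)^d\leq d\varepsilon$.
\end{proof}

\begin{lemma}
There is a half-space $H$ with $\mu_K(H)\leq\alpha\leq\sigma(H)$.
\end{lemma}

\begin{proof}
For $x\in L\setminus K$ let $x'$ be the point where the segment from $0$ to $x$ meets $\partial K$. For $y\in W$ put
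$$R_y=\{x\in L\setminus K:2y-x'\in K\}.$$
Fix $x$. Parallel to a supporting hyperplane at $x'$, cut off a part $C\ni x'$ of $K$ with $|C|=\beta$. Every point $y$ of $\frac12(x'+C)$ lies in $C\subset W$ and satisfies $x\in R_y$. These points have volume $2^{-d}\beta=4^{-d}\alpha$. Fubini's theorem gives $\int_W\sigma(R_y)\,dy\geq4^{-d}\alpha$. By lemma \ref{lem:wet} there is a $y\in W$ with $\sigma(R_y)\geq\alpha$.

Choose a unit vector $u$ such that $H_0=\{x:\sprod xu\geq\sprod yu\}$ has $\mu_K(H_0)\leq\beta$. Let $z\in K$ maximize $\sprod\cdot u$ on $K$, and put
$$H=\{x:\sprod xu\geq\sprod{2y-z}u\}.$$
The map $x\mapsto\frac12(x+z)$ sends $K\cap H$ into $K\cap H_0$. So $\mu_K(H)\leq2^d\beta=\alpha$. As $\alpha<1/e$, this implies $0\notin H$.

If $x\in R_y$, then $\sprod{2y-x'}u\leq\sprod zu$, which means $x'\in H$. Since $0\notin H$ and $x'$ lies between $0$ and $x$, also $x\in H$. Thus $\sigma(H)\geq\sigma(R_y)\geq\alpha$.
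\end{proof}

Enlarge this half-space by translation until $\mu_K(H)=\alpha$. Then $\mu_L(H)\geq\alpha$, because $\mu_L$ is a convex combination of $\mu_K$ and $\sigma$. Now shrink it until $\mu_L(H)=\alpha$. The result is an $\alpha$-cap of $L$ with $\mu_K(H)\leq\alpha$, so the pair is not $\alpha$-reversed. This proves part 3 and completes the proof of theorem \ref{thm:main}.

\section{Partitioning Two Masses by Successive Cuts}
\label{sec:cuts}

A \emph{successive partition} into $n$ parts is obtained from $\RR^d$ in $n-1$ steps, each of which cuts one of the current cells by a hyperplane. It is \emph{fair} for probability measures $\mu_1,\mu_2$ if every final cell has measure $1/n$ for both. We call a measure \emph{continuous} if it has a density.

The proof of the pizza theorem in \cite{fm} depends on theorem \ref{thm:planar}, so by theorem \ref{thm:main} it does not carry over to high dimensions. The conclusion can nevertheless be recovered there, and convexity is not needed.

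\begin{theorem}
\label{thm:cuts}
Let $n=2^am$ with $a\geq1$ and $m$ odd. Suppose that $d>2m$, or that $m=3$ and $d\geq3$. Then any two continuous probability measures on $\RR^d$ have a fair successive partition into $n$ parts.
\end{theorem}

We keep the outline of \cite{fm}: halve both measures, remove one fair slice from each half, and use induction. The slices are found differently. For the Borsuk-Ulam and ham sandwich theorems we refer to \cite{m}.

For given $n$ it suffices to treat the case where $\mu_1$ has a positive density. Indeed, a successive partition is described by one of finitely many binary trees and $n-1$ affine functions of norm $1$, and the measures of the cells depend continuously on these functions. So we may replace $\mu_1$ by $(1-\varepsilon)\mu_1+\varepsilon\gamma$, where $\gamma$ is Gaussian, and let $\varepsilon\to0$ along a subsequence.

Assume that $\mu_1$ has a positive density, and put $\nu=\mu_2-\mu_1$. Let $P$ be a half-space or $\RR^d$, and let $0<\beta<\mu_1(P)$. For every unit vector there is exactly one half-space $G$ with this normal and $\mu_1(P\cap G)=\beta$, and it depends continuously on the vector. We call $P\cap G$ a \emph{$\beta$-slice} of $P$. The values of $\nu$ on the $\beta$-slices of $P$ form a compact interval. A slice with $\nu=0$ is \emph{fair}.

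\begin{lemma}
\label{lem:fan}
Let $k\geq2$ and $d>2k$. There is a hyperplane halving $\mu_1$ and $\mu_2$ such that both of its sides have a fair $\frac1{2k}$-slice.
\end{lemma}

\begin{proof}
The affine functions on $\RR^d$ form a space of dimension $d+1\geq2k+2$. Identify a subspace of it with $\mathbb{C}^{k+1}$. For $z\in S^{2k+1}\subset\mathbb{C}^{k+1}$ and $\theta\in\RR$ let $H(z,\theta)$ be the set where the affine function $e^{i\theta}z$ is non-negative. For almost every $x$, the value of this function at $x$ is a non-zero sinusoid in $\theta$, so it changes sign once in every half-turn.

For $\theta\in[0,\pi]$ let $F_z(\theta)=\mu_1(H(z,0)\,\triangle\,H(z,\theta))$. This is continuous in $(z,\theta)$ and runs from $0$ to $1$. Its increment from $\theta$ to $\theta'$ is $\mu_1(H(z,\theta)\,\triangle\,H(z,\theta'))$. The increment is positive, since two linearly independent affine functions have opposite signs on a non-empty open set. So there are unique angles $0=\theta_0<\cdots<\theta_k=\pi$ with $F_z(\theta_j)=j/k$. They are continuous and even functions of $z$.

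Put $\theta_{j+k}=\theta_j+\pi$ and $H_j=H(z,\theta_j)$, with indices modulo $2k$. The map
$$z\mapsto\big(\mu_1(H_j)-\tfrac12,\ \mu_2(H_j)-\tfrac12\big)_{j=0,\ldots,k-1}\in\RR^{2k}$$
is continuous and odd, so it has a zero by the Borsuk-Ulam theorem. For this $z$ every $H_j$ is a half-space halving both measures.

From now on we ignore null sets. The wedges $W_j=H_j\setminus H_{j+1}$ partition $\RR^n$ with $n=d$, and $W_{j+k}=H_{j+1}\setminus H_j$. Since $H_j$ and $H_{j+1}$ have equal measures, so do $W_j$ and $W_{j+k}$. Their union has $\mu_1$-measure $1/k$. Hence
$$\mu_1(W_j)=\frac1{2k},\qquad\nu(W_j)=\nu(W_{j+k}),\qquad\sum_j\nu(W_j)=0.$$
So there is a $j$ with $\nu(W_{j-1})\leq0\leq\nu(W_j)$. Now $W_j=H_j\cap H_{j+k+1}$ and $W_{j+k-1}=H_j\cap H_{j+k-1}$ are $\frac1{2k}$-slices of $H_j$, with $\nu\geq0$ and $\nu\leq0$ respectively. Therefore $H_j$ has a fair $\frac1{2k}$-slice. The same holds for the opposite side $H_{j+k}$, using $W_{j+k}$ and $W_{j-1}$.
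\end{proof}

For six parts we lower the dimension with the planar case of a theorem of Breuer \cite{b}, see also \cite{bhj}. \emph{Let $\pi_1,\pi_2$ be continuous probability measures on $\RR^2$ and $\alpha_1,\alpha_2\in[0,1]$. Suppose that compact sets $S_1,S_2$ are strictly separated by a line and satisfy $\pi_i(S_i)\geq\max\{\alpha_i,1-\alpha_i\}$. Then some half-plane $G$ has $\pi_i(G)=\alpha_i$ for $i=1,2$.}

\begin{lemma}
\label{lem:six}
If $d\geq3$, then $\mu_1,\mu_2$ have a fair successive partition into six parts.
\end{lemma}

\begin{proof}
Let $H_u$ be the half-space with normal $u\in S^{d-1}$ and $\mu_1(H_u)=\frac12$. Among the values of $\nu$ on the $\frac16$-slices of $H_u$, let $\varphi(u)$ be the one closest to $0$. The function $\varphi$ is continuous. By the Borsuk-Ulam theorem there is a $u$ with $\nu(H_u)=0$ and $\varphi(u)=\varphi(-u)$.

If $\varphi(u)=0$, remove a fair $\frac16$-slice from each half and halve the two remainders by the ham sandwich theorem.

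Otherwise say $\varphi(u)>0$, the other sign being symmetric. Then all $\frac16$-slices of $H_u$ and $H_{-u}$ have $\nu>0$. Removing from $H_u$ the $\frac16$-slice with normal $-u$ leaves a half-space with $\mu_1=\frac13$ and $\nu<0$. Next, project the normalized restrictions of $\mu_1$ to $H_u$ and $H_{-u}$ orthogonally onto a plane containing $u$. The images live on opposite open half-planes, which contain compact sets of measure at least $\frac23$. The theorem quoted above gives a half-space $G$ with $\mu_1(G\cap H_u)=\mu_1(G\cap H_{-u})=\frac16$. It has $\mu_1(G)=\frac13$ and $\nu(G)>0$.

Hence $\RR^d$ has a fair $\frac13$-slice. The ham sandwich theorem divides this slice into two parts and its complement into four.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cuts}]
By the ham sandwich theorem the statement for $n$ parts implies the statement for $2n$ parts. So lemma \ref{lem:six} settles the case $m=3$, and it remains to treat all even $n<d$. We use induction on $n=2k$. The case $k=1$ is the ham sandwich theorem, and for even $k$ we halve first. For odd $k\geq3$, lemma \ref{lem:fan} gives two fair slices of measure $1/n$ and two cells of measure $(k-1)/n$ for both measures. As $k-1$ is even, the induction hypothesis applies to the normalized restrictions of $\mu_1,\mu_2$ to these cells.
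\end{proof}

\section{The Third Dimension}
\label{sec:three}

Theorems \ref{thm:planar} and \ref{thm:main} decide the conjecture in every dimension except $d=3$, and we do not know the answer there. The tetrahedron only just fails to give a counterexample. In barycentric coordinates, the half-space $x_2\geq x_0+x_1$ contains $p_0$ and $p_1$ and has measure $\PP(E_2\geq E_0+E_1)=\frac14$. So proposition \ref{prop:simplex} is sharp, and for $d=3$ the two ends of the interval in example \ref{ex:simplex} coincide.

This suggests a concrete test. Can four points be placed on the boundary of a convex body in $\RR^3$ so that every half-space containing two of them contains more than a quarter of the volume? If so, proposition \ref{prop:reduction} yields a counterexample in $\RR^3$.

We have not tried to optimize $d_0$ or the constants in the exponents of theorem \ref{thm:main}. Theorem \ref{thm:cuts} leaves open the case of a fixed dimension and a number of parts with a large odd factor.

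\end{document}
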